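\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}

\title{The three-space problem for the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a subspace $Y$ of $L_1$ with the Radon--Nikod\'ym property such that no Banach space with the Daugavet property embeds into $L_1/Y$. In particular $L_1/Y$ cannot be renormed to have the Daugavet property, which answers a question of Kadets, Shvidkoy, Sirotkin and Werner. The result strengthens Talagrand's solution of the three-space problem for $L_1$ and gives a short new proof of it. We then show that a separable Banach space is isomorphic to the quotient of a separable Daugavet space by a subspace with the Radon--Nikod\'ym property if and only if it is not slicely countably determined. Such a quotient can therefore have an unconditional basis, and the Daugavet equation can fail for a pointwise unconditionally convergent series of rank-one operators.
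\end{abstract}

\section{Introduction}

A nonzero Banach space $X$ has the \emph{Daugavet property}, or is a \emph{Daugavet space}, if
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|
\end{equation}
for all operators $T\colon X\to X$ of rank one. The basic examples are $C[0,1]$, where the equation was found \cite{Dau}, and $L_1=L_1[0,1]$. Although the definition is isometric, Kadets, Shvidkoy, Sirotkin and Werner \cite{KSSW} showed that it has strong isomorphic consequences. Besides failing the Radon--Nikod\'ym property (RNP), a Daugavet space contains $\ell_1$ and embeds into no space with an unconditional basis.

Much of the subsequent theory concerns what is left of the property when a small part of the space is removed. If $X$ is a Daugavet space and $Y\subset X$, then $Y$ is a Daugavet space when $X/Y$ has the RNP, and $X/Y$ is one when $Y$ is reflexive \cite{Shv}. The case in which $Y$ has the RNP is tied to the three-space problem for $L_1$. Talagrand \cite{Tal} solved that problem by constructing a subspace $Y\subset L_1$ with the RNP such that $L_1$ does not embed into $L_1/Y$. His quotient can nevertheless be chosen to have the Daugavet property \cite[Section~3]{KSSW}. This led to the question, posed at the end of that section, whether every quotient of $L_1$ by a subspace with the RNP has the Daugavet property, at least in an equivalent norm. The isometric part of the question is due to Pe{\l}czy\'nski and was answered negatively by Kadets, Shepelska and Werner \cite{KShW}. To our knowledge the isomorphic part has remained open.

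In Section~2 we answer it. We find a subspace $Y\subset L_1$ with the RNP and the Schur property such that $L_1/Y$ contains no isomorphic copy of any Daugavet space (Theorem~\ref{main}). Thus containing no Daugavet space is not a three-space property. Since $L_1$ is a Daugavet space, we also recover Talagrand's solution, without using his construction. Our quotient is normed by the dyadic martingales whose paths have uniformly bounded $q$-variation, for some $q>2$. These martingales oscillate too little to norm a Daugavet space. On the other hand, by L\'epingle's inequality there are enough of them to detect every singular measure.

In Section~3 we replace $L_1$ by an arbitrary separable Daugavet space and determine all the quotients that occur. The answer involves the slicely countably determined (SCD) spaces of Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and Shepelska \cite{AKMMS}. Those authors asked whether every separable space which is not SCD contains a Daugavet space. L\~oo and Perreau \cite{LP} recently gave a counterexample. We show that the answer becomes positive when embeddings are replaced by semi-embeddings of renormed Daugavet spaces. It follows that a separable space is isomorphic to the quotient of a separable Daugavet space by a subspace with the RNP exactly when it is not SCD (Theorem~\ref{char}). Here we use a renorming criterion from a recent preprint of Hamad \cite{Ham}, which is not needed in Section~2.

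Section~4 treats unconditional expansions. We obtain a Daugavet space which is an extension of a space with an unconditional basis by a subspace with the RNP. From this we deduce a negative answer to a second question of \cite{KSSW}, on the Daugavet equation for unconditionally convergent series of operators.

All spaces are real, and subspaces are closed. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$. If $X\subset Z$ and $J\colon X\to Z$ is the inclusion, the \emph{pair} $(X,Z)$ has the Daugavet property when $\|J+T\|=1+\|T\|$ for all $T\colon X\to Z$ of rank one. The equation then holds for all weakly compact $T$ \cite[Theorem~2.3]{KSSW}.

\section{A quotient of $L_1$}

An operator $S\colon X\to Z$ is a \emph{semi-embedding} if it is injective and $S(B_X)$ is closed. Bourgain and Rosenthal \cite{BR} proved that a separable Banach space which semi-embeds in a space with the RNP has the RNP itself. A standard pullback construction turns semi-embeddings into quotient maps; for the connection between such weak embeddings and quotients of $L_1$ see also \cite{GR}.

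\begin{lemma}\label{pull}
Let $S\colon X\to Z$ be a semi-embedding between separable Banach spaces, let $\pi\colon\ell_1\to Z$ be a surjective operator, and put
\[
Y=\{(x,l)\in X\oplus\ell_1: Sx=\pi l\}.
\]
Then $Y$ has the RNP, and $(X\oplus\ell_1)/Y$ is isomorphic to $Z$.
\end{lemma}

\begin{proof}
The space $Y$ is the kernel of the surjection $(x,l)\mapsto\pi l-Sx$. Give it the norm $\max\{\|x\|,\|l\|\}$. The map $(x,l)\mapsto l$ is injective on $Y$ and carries $B_Y$ onto the closed set $B_{\ell_1}\cap\pi^{-1}(S(B_X))$. So $Y$ semi-embeds in $\ell_1$.
\end{proof}

It therefore suffices to semi-embed $L_1$ in a separable space that contains no Daugavet space. We realise $L_1$ on $\Delta=\{0,1\}^{\N}$ with the coin-tossing measure $\mu$. For $n\ge0$ let $\E_n$ be the conditional expectation with respect to the first $n$ coordinates. Let $\cS$ be the space of functions that depend on finitely many coordinates. Fix $2<q<\infty$, and for $f\in L_1$ define the function
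\[
Vf=|\E_0f|+\sup_{0\le m_0<\dots<m_r}
\Bigl(\sum_{i=1}^r|\E_{m_i}f-\E_{m_{i-1}}f|^q\Bigr)^{1/q},
\]
the supremum being taken pointwise. The operator $V$ is sublinear, and $|\E_nf|\le V(\E_nf)\le Vf$. L\'epingle's inequality (\cite{Lep}, see also \cite{PX}) provides a constant $\kappa=\kappa(q)$ such that
\begin{equation}\label{lep}
\|Vf\|_2\le\kappa\|f\|_2\qquad(f\in L_2).
\end{equation}

For $x\in L_1$ put
\[
\|x\|_{Z_q}=\sup\Bigl\{\int xg\,d\mu: g\in\cS,\ \|Vg\|_\infty\le1\Bigr\}.
\]
Since $|g|\le Vg$ and $Vg$ is bounded for every $g\in\cS$, this is a norm on $L_1$ dominated by $\|\cdot\|_1$. Let $Z_q$ be the completion and $S\colon L_1\to Z_q$ the natural injection. Each $g\in\cS$ acts on $Z_q$ as a functional of norm at most $\|Vg\|_\infty$, and these functionals separate points. The operators $\E_n$ extend to finite-rank contractions on $Z_q$. They converge pointwise to the identity, because $\cS$ is dense.

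\begin{lemma}\label{block}
If $0\le n_1<\dots<n_{2N}$, then the operator $R=\sum_{j=1}^{2N}(-1)^j\E_{n_j}$ has norm at most $N^{1-1/q}$ on $Z_q$.
\end{lemma}

\begin{proof}
As $\int(Rx)g\,d\mu=\int x(Rg)\,d\mu$, it is enough to prove that $V(Rg)\le N^{1-1/q}\,Vg$ for $g\in\cS$. Fix $\omega\in\Delta$. For an interval of integers $I=(m,m']$ write
\[
a(I)=(\E_{m'}g-\E_mg)(\omega),\qquad b(I)=(\E_{m'}Rg-\E_mRg)(\omega),
\]
and put $a(\emptyset)=0$. With $J_j=(n_{2j-1},n_{2j}]$ we have $b(I)=\sum_{j=1}^Na(I\cap J_j)$. If $I_1,\dots,I_r$ are disjoint intervals, then so are the sets $I_i\cap J_j$. H\"older's inequality gives
\[
\sum_i|b(I_i)|^q\le N^{q-1}\sum_{i,j}|a(I_i\cap J_j)|^q\le N^{q-1}\,Vg(\omega)^q .
\]
Since $\E_0Rg=0$, this is the required estimate.
\end{proof}

\begin{prop}\label{nodaug}
No Daugavet space embeds isomorphically into $Z_q$.
\end{prop}

\begin{proof}
Suppose that a Daugavet space $X$ does embed. After an equivalent renorming of $Z_q$ we may regard $X$ as a subspace. By \cite[Theorem~2.5]{KSSW}, a separable superspace of a Daugavet space can be renormed, without changing the norm on the subspace, so that the pair has the Daugavet property. In such a norm $\|T\pm J\|=\|T\|+1$ for every finite-rank operator $T\colon X\to Z_q$. Since $\E_nJ\to J$ pointwise,
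\[
\liminf_n\|T\pm\E_nJ\|\ge\|T\|+1.
\]
We can therefore choose $n_1<n_2<\dots$ inductively so that
\[
\Bigl\|\sum_{j=1}^k(-1)^j\E_{n_j}J\Bigr\|\ge\frac k2\qquad(k\in\N).
\]
Taking $k=2N$ and using Lemma~\ref{block}, we get $N\le CN^{1-1/q}$, where $C$ depends only on the renorming. This fails for large $N$.
\end{proof}

The next lemma is the heart of the construction. It converts the integral estimate \eqref{lep} into a uniform one, by Rubio de Francia's iteration \cite{RdF} followed by a stopping time. A related problem, with the square function in place of $V$, was studied by Jones and M\"uller \cite{JM}.

\begin{lemma}\label{peak}
Let $B\subset\Delta$ be a clopen set with $0<\mu(B)<1/4$. Then there is $g\in\cS$ such that
\[
\chi_B\le g\le2,\qquad \|g\|_2\le2\mu(B)^{1/2},\qquad\|Vg\|_\infty\le4\kappa .
\]
\end{lemma}

\begin{proof}
Let $V^k$ denote the $k$th iterate of $V$, with $V^0f=f$, and put
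\[
w=\sum_{k=0}^\infty(2\kappa)^{-k}\,V^k\chi_B .
\]
By \eqref{lep} the series converges in $L_2$, and $\|w\|_2\le2\mu(B)^{1/2}<1$. Clearly $w\ge\chi_B$. Each $\E_n$ may be applied term by term, so the triangle inequality gives
\begin{equation}\label{A1}
Vw\le\sum_{k=0}^\infty(2\kappa)^{-k}\,V^{k+1}\chi_B\le2\kappa w\quad\text{a.e.}
\end{equation}

Suppose that $B$ is determined by the first $m$ coordinates. Let $\tau$ be the first $n\le m$ with $\E_nw\ge1$, and $\tau=m$ if there is none. Define $g(\omega)=(\E_{\tau(\omega)}w)(\omega)$. This is the conditional expectation of $w$ with respect to the finite $\sigma$-algebra $\mathcal F_\tau$ of events determined at time $\tau$. Hence $g\in\cS$, $g\ge0$ and $\|g\|_2\le\|w\|_2$.

On $B$ we have $\E_mw\ge1$, and so $g\ge1$ there. Next, $\tau\ge1$ because $\E_0w<1$, and $\E_nw\le2\E_{n-1}w$ because $w\ge0$. By the choice of $\tau$ it follows that $g\le2$.

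Finally, the martingale $(\E_ng)$ is $(\E_nw)$ stopped at $\tau$. Consequently $Vg\le Vw$, and $Vg$ is $\mathcal F_\tau$-measurable. By \eqref{A1} we have $Vg\le2\kappa w$ a.e. Taking conditional expectations with respect to $\mathcal F_\tau$, we obtain $Vg\le2\kappa g\le4\kappa$.
\end{proof}

\begin{prop}\label{semi}
The operator $S\colon L_1\to Z_q$ is a semi-embedding.
\end{prop}

\begin{proof}
Let $x_n\in B_{L_1}$ and $Sx_n\to z$. Passing to a subsequence, we assume that the measures $x_n\mu$ converge weak$^*$ to a measure $\nu$ on $\Delta$ with $\|\nu\|\le1$. Then
\begin{equation}\label{rep}
\langle g,z\rangle=\int g\,d\nu\qquad(g\in\cS).
\end{equation}
Write $\nu=x\mu+\sigma$ with $x\in B_{L_1}$ and $\sigma$ singular. If $\sigma=0$, then $z=Sx$ by \eqref{rep}, as required.

Assume that $\sigma\ne0$. Choose a compact $\mu$-null set $K$ with $|\sigma|(K)\ge\frac34\|\sigma\|$, and choose $h\in\cS$ with $|h|\le1$ and
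\[
\int\Bigl|h-\frac{d\sigma}{d|\sigma|}\Bigr|\,d|\sigma|\le\frac18\|\sigma\| .
\]
Take clopen sets $B_i\supset K$ with $\mu(B_i)<1/4$ and $\mu(B_i)\to0$, and let $g_i$ be the functions given by Lemma~\ref{peak}. Then
\begin{equation}\label{sing}
\int hg_i\,d\sigma\ge\int g_i\,d|\sigma|-\frac14\|\sigma\|\ge\frac12\|\sigma\| .
\end{equation}

Suppose that $h$ depends on the first $k$ coordinates. Then $\E_n(hg_i)=h\,\E_ng_i$ for $n\ge k$, while $|\E_n(hg_i)|\le2$ for all $n$. Hence $V(hg_i)\le2+4k+4\kappa$, and $(hg_i)$ is bounded in $Z_q^*$. This sequence tends to $0$ in $L_2$, so it tends to $0$ pointwise on the dense subspace $\cS$ of $Z_q$. Thus $\langle hg_i,z\rangle\to0$. Also $\int hg_ix\,d\mu\to0$, because $|hg_i|\le2$. Now \eqref{rep} gives $\int hg_i\,d\sigma\to0$, contrary to \eqref{sing}.
\end{proof}

We can now prove the main result of the paper.

\begin{theo}\label{main}
There is a subspace $Y$ of $L_1$ with the RNP and the Schur property such that no Daugavet space embeds isomorphically into $L_1/Y$. In particular, $L_1/Y$ has no equivalent norm with the Daugavet property, and neither $Y$ nor $L_1/Y$ contains a copy of $L_1$.
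\end{theo}

\begin{proof}
Apply Lemma~\ref{pull} to $S\colon L_1\to Z_q$. Since $L_1\oplus\ell_1$ is isomorphic to $L_1$, we obtain a subspace $Y$ of $L_1$ with the RNP whose quotient is isomorphic to $Z_q$. In view of Proposition~\ref{nodaug}, only the Schur property remains to be checked.

We claim that for $x\in L_1$ and $\lambda>1$
\begin{equation}\label{ui}
\|x\|_1\le(\lambda+2)\|x\|_{Z_q}+2\sup\Bigl\{\int_B|x|\,d\mu:\mu(B)\le\kappa^2/\lambda^2\Bigr\}.
\end{equation}
By density we may assume that $x$ depends on the first $m$ coordinates. Put $s=\operatorname{sign}x$. Stop the martingale $(\E_ns)_{n\le m}$ as soon as $V(\E_ns)>\lambda$, and let $g$ be its final value. Then $|g|\le1$ and $Vg\le\lambda+2$. Moreover $g=s$ outside the set $\{Vs>\lambda\}$, whose measure is at most $\kappa^2/\lambda^2$ by \eqref{lep}. This proves \eqref{ui}.

Now let $(x_n,l_n)$ be weakly null in $Y\subset L_1\oplus\ell_1$. Then $\|l_n\|\to0$, and hence $\|x_n\|_{Z_q}=\|\pi l_n\|\to0$. The sequence $(x_n)$ is uniformly integrable, so \eqref{ui} yields $\|x_n\|_1\to0$.
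\end{proof}

The subspace used in \cite{KShW} for the isometric question is isomorphic to $\ell_1$. We do not know whether this can be arranged in Theorem~\ref{main}.

\section{Quotients of Daugavet spaces}

A \emph{slice} of a bounded convex set $C$ is a nonempty intersection of $C$ with an open half-space. A family of subsets of $C$ is \emph{determining} if $C\subset\overline{\co}\,B$ whenever $B\subset C$ meets all its members. The set $C$ is SCD if it has a countable determining family of slices. A separable Banach space is SCD if all its nonempty bounded convex subsets are. We need the following facts from \cite{AKMMS}.
\begin{itemize}
\item[(a)] Slices may be replaced by nonempty relatively weakly open sets in the definition of an SCD set.
\item[(b)] Separable spaces with the RNP are SCD, and separable Daugavet spaces are not.
\item[(c)] If $Y$ and $X/Y$ are SCD, then so is $X$.
\end{itemize}
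We also use Hamad's criterion \cite[Theorem~1.1]{Ham}.
\begin{itemize}
\item[(d)] A separable Banach space has an equivalent norm with the Daugavet property if and only if it contains a nonempty bounded convex set $C$ such that, for every sequence $(S_j)$ of slices of $C$, some sequence of points $x_j\in S_j$ is equivalent to the unit vector basis of $\ell_1$.
\end{itemize}

Until Theorem~\ref{char}, let $Z$ be a separable Banach space which is not SCD. For $g,h\in Z^*$ and a finite set $E\subset Z$, we say that $h$ is \emph{$\eta$-close to $g$ on $E$} if $|h(e)-g(e)|<\eta$ for all $e\in E$. The localisation in the first lemma is of the same kind as that in \cite[Section~2]{Ham}.

\begin{lemma}\label{local}
There are a bounded open convex set $A\subset Z$ containing $0$ and a nonempty bounded convex set $G\subset Z^*$ such that, for all $g\in G$, all finite $E\subset Z$ and all $\eta>0$, the set
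\[
O(g,E,\eta)=\{z\in A: h(z)>2\text{ for some $h\in G$ that is $\eta$-close to $g$ on $E$}\}
\]
is relatively weakly open and weakly dense in $A$.
\end{lemma}

\begin{proof}
Let $C\subset Z$ be a bounded convex set which is not SCD. In this proof a \emph{family} is a countable family of nonempty relatively weakly open subsets of $C$.

There are $a\in C$ and $\delta>0$ such that, for every family $\mathcal W$, some $g\in B_{Z^*}$ satisfies
\begin{equation}\label{sees}
\sup_Wg>g(a)+\delta\qquad\text{for all }W\in\mathcal W.
\end{equation}
Otherwise, take a family for which no such $g$ exists, for each $a$ in a countable dense subset of $C$ and each $\delta=1/m$. If $B\subset C$ meets all members of all these families, then $\inf_Bg\le g(a)$ for all these $a$ and all $g\in B_{Z^*}$. Hence $C\subset\overline{\co}\,B$, which contradicts (a). After a translation we assume that $a=0$.

Call a relatively weak$^*$ open set $U\subset B_{Z^*}$ \emph{negligible} if there is a family $\mathcal W$ for which no $g\in U$ satisfies \eqref{sees}. The ball is weak$^*$ compact and metrisable. So the union of all negligible sets is the union of countably many of them, and it is itself negligible, say with the family $\mathcal W_0$. Its complement $K$ in $B_{Z^*}$ is nonempty by the preceding paragraph.

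Let $U$ be a relatively weak$^*$ open subset of the ball that meets $K$, and let $W\subset C$ be nonempty and relatively weakly open. Since $U$ is not negligible, some $g\in U$ satisfies \eqref{sees} for $\mathcal W_0\cup\{W\}$. This $g$ belongs to $K$. Thus the relatively weakly open set
\[
\{z\in C: g(z)>\delta\text{ for some }g\in U\cap K\}
\]
is weakly dense in $C$.

Now let $g=\sum_i\lambda_ig_i$ be a convex combination of elements of $K$. A finite intersection of dense open sets is dense. So for a weakly dense set of $z\in C$ there are $h_i\in K$, $\eta$-close to $g_i$ on $E$, with $h_i(z)>\delta$ for all $i$. Then $h=\sum_i\lambda_ih_i$ is $\eta$-close to $g$ on $E$, and $h(z+u)>\delta/2$ whenever $\|u\|<\delta/2$. It follows that
\[
A=C+\{u\in Z:\|u\|<\delta/2\},\qquad G=(4/\delta)\co K
\]
have the required density property. The sets $O(g,E,\eta)$ are relatively weakly open because they are unions of slices.
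\end{proof}

We fix such $A$ and $G$. A pair $(g,c)\in G\times[0,\infty)$ is \emph{admissible at} $z\in A$ if $g(z)+c<2$. In the next two lemmas we are given a point $z\in A$, finite sets $E\subset Z$ and $F\subset Z^*$, a number $\eta>0$, and finitely many pairs $(g,c)$ admissible at $z$.

\begin{lemma}\label{split1}
There are $w_1,\dots,w_r\in A$ such that $z\in\co\{w_1,\dots,w_r\}$ and
\begin{itemize}
\item[\rm(i)] $|f(w_i-z)|<\eta$ for all $f\in F$ and all $i$;
\item[\rm(ii)] for each given pair $(g,c)$ and each $i$ there is $h\in G$, $\eta$-close to $g$ on $E$, with $|h(w_i)-g(z)-c|<\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $F$ contains the functionals $g$ of all the given pairs. Put
\[
W=\{w\in A:|f(w-z)|<\eta\text{ for all }f\in F\},
\]
and let $O$ be the intersection of $W$ with the corresponding sets $O(g,E,\eta)$. Then $O$ is norm open and weakly dense in $W$. If $z\notin\co O$, some nonzero $f\in Z^*$ satisfies $f<f(z)$ on $O$. But $W$ is a norm neighbourhood of $z$, so $\{w\in W:f(w)>f(z)\}$ is nonempty and must meet $O$. Hence $z$ is a convex combination of points $w_i\in O$, and these satisfy (i).

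Fix a pair $(g,c)$ and an index $i$. If $g(w_i)\ge g(z)+c$, then $h=g$ satisfies (ii), because $g(w_i)<g(z)+\eta$. Otherwise take $h'\in G$, $\eta$-close to $g$ on $E$, with $h'(w_i)>2$. A convex combination $h$ of $g$ and $h'$ then has $h(w_i)=g(z)+c$.
\end{proof}

This lemma says nothing about $h(w_j)$ for $j\ne i$. We gain control of these values by averaging along the branches of a finite tree, a device taken from the proof of \cite[Lemma~4.1]{Ham}.

\begin{lemma}\label{split2}
There are $z_1,\dots,z_r\in A$ and numbers $\theta_{ij}\in[0,1]$, with $\theta_{ii}=1$, such that $z\in\co\{z_1,\dots,z_r\}$ and
\begin{itemize}
\item[\rm(i)] $|f(z_j-z)|<\eta$ for all $f\in F$ and all $j$;
\item[\rm(ii)] for each given pair $(g,c)$ and each $i$ there is $h\in G$, $\eta$-close to $g$ on $E$, with
\[
|h(z_j)-g(z)-c\,\theta_{ij}|<\eta\qquad(j=1,\dots,r).
\]
\end{itemize}
\end{lemma}

\begin{proof}
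Let $M=\sup\{|g(w)|:g\in G,\ w\in A\}$. Choose $D\in\N$ with $2M/D<\eta/2$. Then choose $\rho>0$ such that $(2D+1)\rho<\eta/2$ and $g(z)+c+D\rho<2$ for all the given pairs.

We build a finite tree all of whose leaves have depth $D$. Every node $s$ other than the root carries a point $w_s\in A$. For each given pair $(g,c)$, every node $s$ also carries a functional $h_s\in G$, which is $g$ at the root. We suppress the pair in the notation.

The nodes of depth less than $D$ are treated one at a time, in order of increasing depth. To treat a node $u$, apply Lemma~\ref{split1} at $z$ with the number $\rho$ and the pairs $(h_u,c)$. In doing so, enlarge $F$ by all the functionals constructed so far, and enlarge $E$ by $z$ and all the points constructed so far. The resulting points and functionals are assigned to the children of $u$. By induction $|h_u(z)-g(z)|\le D\rho$, so the pairs used are admissible.

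For a leaf $j$, let $z_j$ be the mean of the $D$ points $w_s$ on the branch leading to $j$. Then $z_j\in A$ and (i) holds. Choose a leaf at random, using the convex coefficients from Lemma~\ref{split1} as transition probabilities. The point met at each depth has expectation $z$. Hence $z$ is a convex combination of the $z_j$.

Fix a pair $(g,c)$ and a leaf $i$. The functional $h=h_i$ is $\eta$-close to $g$ on $E$. Let $s$ be a node with parent $u$. Let $v$ be the last node on the branch to $i$ that exists immediately after $u$ has been treated. All later steps have $w_s$ in their set $E$, so $|h(w_s)-h_v(w_s)|\le D\rho$. If $s$ lies on the branch to $i$, then $v=s$, and Lemma~\ref{split1}(ii) gives
\begin{equation}\label{on}
|h(w_s)-g(z)-c|\le(2D+1)\rho .
\end{equation}
If $u$ does not lie on that branch, then $h_v$ was constructed before $u$ was treated, and Lemma~\ref{split1}(i) gives
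\begin{equation}\label{off}
|h(w_s)-g(z)|\le(2D+1)\rho .
\end{equation}

Let $D\theta_{ij}$ be the number of nodes, other than the root, common to the branches to $i$ and $j$. These nodes satisfy \eqref{on}. Among the remaining nodes on the branch to $j$, all but the first satisfy \eqref{off}, and for the first we have $|h(w_s)-g(z)|\le2M$. Averaging gives (ii).
\end{proof}

It is essential that the numbers $\theta_{ij}$ do not depend on the pair. We now iterate Lemma~\ref{split2}. Let $(e_k)_{k\ge1}$ denote the unit vector basis of $\ell_1$.

\begin{prop}\label{tree}
There are a rooted tree with finite levels $L_0,L_1,\dots$, points $z_t\in A$ indexed by its nodes, and functionals $\psi_k^\gamma\in Z^*$ indexed by $k\ge1$ and $\gamma\in\Gamma=\prod_{n\ge1}L_n$, with the following properties.
\begin{itemize}
\item[\rm(i)] Every $z_t$ is a convex combination of the points attached to the children of $t$.
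\item[\rm(ii)] For $z\in Z$ and $k\ge1$, the function $\gamma\mapsto\psi_k^\gamma(z)$ is continuous on $\Gamma$ and depends only on the coordinates $\gamma_n$ with $n\ge k$.
\item[\rm(iii)] $\sum_k|\psi_k^\gamma(z_t)|\le3/2$ for all $\gamma$ and $t$.
\item[\rm(iv)] If $m\ge1$ and $t=\gamma_m$, then $\|(\psi_k^\gamma(z_t))_k-e_m\|_{\ell_1}\le1/2$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $g_*\in G$ and a dense sequence $(y_i)$ in $Z$, and put $\eta_n=2^{-n}/20$. The root carries the point $0$. Together with the level $L_n$, $n\ge1$, we shall construct numbers $\theta(s,t)\in[0,1]$ for $s,t\in L_n$, with $\theta(t,t)=1$. For $t\in L_m$, let $t|n$ be its ancestor in $L_n$ (so $t|m=t$), and set
\[
a_k(\gamma,t)=1-\prod_{k<n\le m}\bigl(1-\theta(\gamma_n,t|n)\bigr)\qquad(k\ge0).
\]
Thus $a_k(\gamma,t)=0$ for $k\ge m$. We shall also construct functionals $g_{k,n}^\gamma\in G$, $0\le k\le n$, depending only on $\gamma_{k+1},\dots,\gamma_n$, such that $g_{n,n}^\gamma=g_*$ and
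\begin{align}
|g_*(z_t)|&\le\sum_{j=1}^n\eta_j&&(t\in L_n),\label{c1}\\
|(g_{k,n}^\gamma-g_{k,n-1}^\gamma)(y_i)|&\le\eta_n&&(k<n,\ i\le n),\label{c2}\\
|(g_{k,n}^\gamma-g_*)(z_t)-a_k(\gamma,t)|&\le3\sum_{k<j\le n}\eta_j&&(t\in L_0\cup\dots\cup L_n).\label{c3}
\end{align}

Suppose that this has been done up to level $n-1$. Treat the nodes $u\in L_{n-1}$ one at a time. Apply Lemma~\ref{split2} at $z_u$ with the number $\eta_n$ and the finitely many pairs
\[
\bigl(g_{k,n-1}^\gamma,\ 1-a_k(\gamma,u)\bigr),\qquad k<n .
\]
These are admissible, since $g_{k,n-1}^\gamma(z_u)+1-a_k(\gamma,u)\le1+4\sum_j\eta_j<2$ by \eqref{c1} and \eqref{c3}. Let $F$ consist of all the functionals constructed so far. Let $E$ consist of $y_1,\dots,y_n$ and all the points constructed so far. In both cases we include those obtained from earlier nodes of $L_{n-1}$.

The resulting points are attached to the children of $u$, and the lemma supplies $\theta(s,t)$ for any two of these children. For nodes with different parents we put $\theta(s,t)=0$. If $\gamma_n$ is a child of $u$, we let $g_{k,n}^\gamma$ be the functional which the lemma associates with the above pair and the index $\gamma_n$.

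Then (i), \eqref{c1} and \eqref{c2} hold. So does \eqref{c3} when $k=n$ or $t\notin L_n$. Let $k<n$, let $\gamma_n$ be a child of $u$, and let $t\in L_n$ be a child of $v$. Writing $g=g_{k,n-1}^\gamma$ and $h=g_{k,n}^\gamma$, we claim that
\begin{equation}\label{step}
\bigl|h(z_t)-g(z_v)-\theta(\gamma_n,t)\bigl(1-a_k(\gamma,v)\bigr)\bigr|\le2\eta_n .
\end{equation}
For $v=u$ this follows from Lemma~\ref{split2}(ii). For $v\ne u$ we have $\theta(\gamma_n,t)=0$, and there are two cases. If $v$ was treated before $u$, then $|h(z_t)-g(z_t)|$ and $|g(z_t)-g(z_v)|$ are less than $\eta_n$. If $v$ was treated after $u$, the same is true of $|h(z_t)-h(z_v)|$ and $|h(z_v)-g(z_v)|$. This proves \eqref{step}. Since $|g_*(z_t-z_v)|<\eta_n$ and
\[
a_k(\gamma,t)=a_k(\gamma,v)+\theta(\gamma_n,t)\bigl(1-a_k(\gamma,v)\bigr),
\]
we obtain \eqref{c3} for $t$. The construction is complete.

By \eqref{c2} and the boundedness of $G$, the sequence $(g_{k,n}^\gamma)_n$ has a weak$^*$ limit $g_k^\gamma$. At each point of $Z$ the convergence is uniform in $\gamma$. Therefore the functionals
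\[
\psi_k^\gamma=g_{k-1}^\gamma-g_k^\gamma\qquad(k\ge1)
\]
satisfy (ii). Put $b_k=a_{k-1}(\gamma,t)-a_k(\gamma,t)$. From \eqref{c3} we get
\[
\sum_{k\ge1}|\psi_k^\gamma(z_t)-b_k|\le\frac3{20}\sum_{k\ge1}\bigl(2^{1-k}+2^{-k}\bigr)<\frac12 .
\]
The numbers $a_k(\gamma,t)$ lie in $[0,1]$ and are nonincreasing in $k$. Hence $\sum_k|b_k|\le1$, which gives (iii). If $t=\gamma_m$, then $a_k(\gamma,t)$ equals $1$ for $k<m$ and $0$ for $k\ge m$. So $(b_k)=e_m$, which gives (iv).
\end{proof}

\begin{theo}\label{char}
For a separable Banach space $Z$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $Z$ is not SCD.
\item[\rm(ii)] Some separable Banach space that is isomorphic to a Daugavet space semi-embeds in $Z$.
\item[\rm(iii)] $Z$ is isomorphic to the quotient of a separable Daugavet space by a subspace with the RNP.
\end{itemize}
\end{theo}

\begin{proof}
(i) $\Rightarrow$ (ii): With the notation of Proposition~\ref{tree}, put
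\[
p(z)=\sup_{\gamma\in\Gamma}\sum_{k\ge1}|\psi_k^\gamma(z)|,\qquad X=\{z\in Z:p(z)<\infty\},
\]
and give $X$ the norm $\max\{\|z\|_Z,p(z)\}$. Since $p$ is lower semicontinuous, $B_X$ is closed and bounded in $Z$. Hence $X$ is complete, and its inclusion in $Z$ is a semi-embedding.

To see that $X$ is separable, we show that every $z\in X$ satisfies
\begin{equation}\label{tail}
\lim_{n\to\infty}\ \sup_{\gamma\in\Gamma}\sum_{k\ge n}|\psi_k^\gamma(z)|=0.
\end{equation}
If not, there is $\eps>0$ such that the supremum exceeds $\eps$ for every $n$. Put $n_1=1$. Given $n_i$, choose $\gamma^{(i)}$ and $m_i>n_i$ such that
\[
\sum_{n_i\le k<m_i}|\psi_k^{\gamma}(z)|>\eps
\]
for $\gamma=\gamma^{(i)}$. By Proposition~\ref{tree}(ii) there is $n_{i+1}\ge m_i$ such that this inequality holds for every $\gamma$ that agrees with $\gamma^{(i)}$ in the coordinates $n_i\le n<n_{i+1}$. These blocks of coordinates are disjoint, so a single $\gamma$ satisfies all the inequalities. Then $p(z)=\infty$, a contradiction.

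By \eqref{tail}, the map $\gamma\mapsto(\psi_k^\gamma(z))_k$ is continuous from the compact metrisable space $\Gamma$ to $\ell_1$. So $X$ is isometric to a subspace of the separable space $Z\oplus_\infty C(\Gamma,\ell_1)$.

Let $C$ be the convex hull of the points $z_t$. It is bounded in $X$ by Proposition~\ref{tree}(iii). A slice of $C$, taken in $X$, contains some $z_t$. By Proposition~\ref{tree}(i) it then contains such a point from every subsequent level. Given slices $S_1,S_2,\dots$, we can thus choose $1\le m_1<m_2<\dots$ and $t_j\in L_{m_j}$ with $z_{t_j}\in S_j$. Take $\gamma\in\Gamma$ with $\gamma_{m_j}=t_j$ for all $j$. The operator $z\mapsto(\psi_k^\gamma(z))_k$ is a contraction from $X$ to $\ell_1$. Hence Proposition~\ref{tree}(iv) gives
\[
\Bigl\|\sum_j\alpha_jz_{t_j}\Bigr\|_X\ge\frac12\sum_j|\alpha_j|
\]
for all finitely supported scalar sequences $(\alpha_j)$. By (d), $X$ is isomorphic to a Daugavet space.

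(ii) $\Rightarrow$ (iii): If $X$ is as in (ii), then $X\oplus\ell_1$ also satisfies the condition in (d). So it is isomorphic to a Daugavet space, and Lemma~\ref{pull} applies.

(iii) $\Rightarrow$ (i): If $Z$ were SCD, then by (b) and (c) the Daugavet space in (iii) would be SCD. This contradicts (b).
\end{proof}

The theorem identifies the SCD spaces without any reference to slices. Recall that a class of spaces has the \emph{three-space property} if it contains $X$ whenever it contains a subspace $Y$ and the quotient $X/Y$.

\begin{cor}
The SCD spaces form the largest isomorphism-invariant class of separable Banach spaces that has the three-space property, contains all separable spaces with the RNP, and contains no Daugavet space.
\end{cor}

\begin{proof}
They form such a class by (b) and (c). If a class of this kind contained a space that is not SCD, it would contain the Daugavet space of Theorem~\ref{char}(iii).
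\end{proof}

\section{Unconditional expansions}

The \emph{binary tree space} is the completion of the finitely supported functions $x$ on the infinite binary tree under the norm $\sup_\beta\sum_{t\in\beta}|x(t)|$, where $\beta$ runs through the branches. Its unit vectors form a $1$-unconditional basis, and it is not SCD \cite[Theorem~1.3]{LP}. Theorem~\ref{char} therefore yields the following counterpart to the non-embedding theorem \cite[Corollary~2.7]{KSSW}.

\begin{cor}\label{unc}
There are a separable Daugavet space $X$ and a subspace $Y\subset X$ with the RNP such that $X/Y$ has an unconditional basis.
\end{cor}

The non-embedding theorem rests on \cite[Lemma~2.6]{KSSW}. That lemma implies that $\|J+T\|\ge1$ whenever $J$ is the inclusion of a pair with the Daugavet property and $T$ is a pointwise unconditionally convergent sum of weakly compact operators. It is asked there whether such sums always satisfy $\|J+T\|=1+\|T\|$. Positive results are known for certain spaces of continuous functions \cite{BKSSW}. In general the answer is negative.

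\begin{theo}
There are a pair $(X,Z)$ with the Daugavet property and an operator $T\colon X\to Z$ such that $T$ is the sum of a pointwise unconditionally convergent series of rank-one operators and $\|J+T\|<1+\|T\|$.
\end{theo}

\begin{proof}
Take $X$ and $Y$ from Corollary~\ref{unc}. Let $K$ be the weak$^*$ closure of the set of extreme points of $B_{X^*}$. Let $Z$ be the quotient of $\ell_\infty(K)$ by the functions that vanish outside a set of first category. Evaluation defines an isometric embedding $J\colon X\to Z$, and the pair $(X,Z)$ has the Daugavet property \cite[Proposition~2.4]{KSSW}.

The space $Y$ is nonzero, since $X$ has no unconditional basis. It fails the Daugavet property, since it has the RNP. By \cite[Lemma~2.2]{KSSW} there are $y\in S_Y$, $h\in S_{Y^*}$ and $0<\eps<1$ such that $\|f+h\|\le2-\eps$ for all $f\in S_{Y^*}$ with $f(y)\ge1-\eps$. By convexity of the norm, the same holds for all such $f$ in $B_{Y^*}$. Extend $h$ to a functional of norm one on $X$.

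The set $U=\{f\in K:f(y)>1-\eps\}$ is nonempty and relatively open in $K$. For each $f\in U$ the Hahn--Banach theorem gives $g_f\in Y^\perp$ with
\[
\|f+h-g_f\|\le2-\eps,
\]
and in particular $\|g_f\|\le4$. Let $Tx$ be the class in $Z$ of the function that equals $(h-g_f)(x)$ at $f\in U$ and vanishes outside $U$. Then $T$ is a bounded operator and $\|J+T\|\le2-\eps$. For $x\in Y$ we have $Tx=h(x)[\chi_U]$, and $\|[\chi_U]\|=1$ by Baire's theorem. Hence $\|T\|\ge1$, and so $\|J+T\|<1+\|T\|$.

Finally, $T$ vanishes on $Y\cap\ker h$. It therefore factors through $X/(Y\cap\ker h)$, which is isomorphic to $(X/Y)\oplus\R$ and has an unconditional basis. Expanding in this basis gives the required series.
\end{proof}

We do not know whether a Daugavet space $X$ can have a subspace $Y$ such that both $Y$ and $X/Y$ have unconditional bases.

\end{document}
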